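\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Sq}{\textup{Sq}}
\newcommand{\Spec}{\textup{Spec}}
\newcommand{\GL}{\textup{GL}}
\newcommand{\Pf}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\ida}{\mathfrak{a}}
\newcommand{\idb}{\mathfrak{b}}
\newcommand{\idc}{\mathfrak{c}}

\begin{document}

\title{Lam's similarity question for quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $k$ be a field of characteristic not $2$. Let $\pi_1,\ldots,\pi_4$ be $n$-fold Pfister forms over $k$, such that $\pi_1\perp-\pi_2$ and $\pi_3\perp-\pi_4$ are congruent modulo $I^{n+1}k$. Lam asked whether these two forms have to be similar. The answer is known to be positive when their anisotropic parts have dimension at most $3\cdot 2^{n-1}$. We prove that it is negative in each of the remaining dimensions, for every $n\geq 3$. In particular, the Arason invariant does not classify $14$-dimensional forms in $I^3$ up to similarity.
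\end{abstract}

\maketitle

\section*{Introduction}

Let $k$ be a field of characteristic not $2$, and let $I^nk$ be the $n$-th power of the fundamental ideal of its Witt ring. A quadratic form $\varphi\in I^nk$ has an invariant $e_n(\varphi)\in H^n(k,\Z/2)$, which depends only on its similarity class. If $\dim\varphi<2^{n+1}$, this invariant vanishes only when $\varphi$ is hyperbolic, and one may hope that it determines $\varphi$ up to similarity. For $n=2$, this is Jacobson's theorem \cite{Jac}: the Albert form of a biquaternion algebra is unique up to a scalar.

In 1989, Lam asked whether Jacobson's theorem extends to all $n$, in the following form (\cite[(6.6)]{Lam1}, see also \cite{Hof}). Let $\pi_1,\ldots,\pi_4$ be $n$-fold Pfister forms, and put
$$\varphi=(\pi_1\perp-\pi_2)_{\mathrm{an}},\qquad \psi=(\pi_3\perp-\pi_4)_{\mathrm{an}}.$$
If $\varphi\equiv\psi \bmod I^{n+1}k$, are $\varphi$ and $\psi$ similar? By a theorem of Elman and Lam \cite{EL}, the possible dimensions of these forms are the integers $2^{n+1}-2^m$, for $1\leq m\leq n+1$. The answer is easily seen to be positive for $m\geq n$. For $m=n-1$, a positive answer was conjectured by Izhboldin \cite{Izh1}. Hoffmann \cite{Hof} proved it for $n\leq 3$. He reduced the general case to a gap in the dimensions of anisotropic forms in $I^{n+1}$, which was later established by Vishik (cf. \cite{Vis} or \cite{Kar}).

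As far as we know, the cases $m\leq n-2$ have remained open. The first one concerns $14$-dimensional forms in $I^3$, whose structure is studied in \cite{Rost}, \cite{HT} and \cite{Rig}. Discrete invariants are of little help here. For instance, Lavrenov, Sechin and Zhykhovich \cite{LSZ} have recently shown that, in characteristic zero, the $J$-invariant of an anisotropic form of dimension less than $2^{n+1}$ in $I^n$ depends only on that dimension.

We settle all the remaining cases.

\begin{theorem}[Theorem \ref{thm general} and Corollary \ref{cor 14}]
Let $n\geq 3$ and $1\leq m\leq n-2$ be integers.
\begin{itemize}
\item There exist a field $k\supset\C$ and $n$-fold Pfister forms $\pi_1,\ldots,\pi_4$ over $k$, such that the forms $\varphi$ and $\psi$ above have dimension $2^{n+1}-2^m$, are congruent modulo $I^{n+1}k$, and are not similar.
\item For $n=3$, the forms $\varphi$ and $\psi$ are $14$-dimensional forms in $I^3k$, with the same Arason invariant and the same Witt index over every extension of $k$. The class $e_4(\varphi\perp-\psi)$ is killed by every splitting field of $e_3(\varphi)$, without being a multiple of $e_3(\varphi)$.
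\end{itemize}
\end{theorem}

Our obstruction is topological, in the tradition of Atiyah--Hirzebruch \cite{AH} and Totaro \cite{Tot}. A similarity at the generic point of a complex variety forces a relation in its singular cohomology, in degree $23$. We show that this relation fails on the classifying space of a suitable finite $2$-group.

\section{Notation and conventions.}

\subsection{Quadratic forms.}

Our general reference is \cite{Lam2}. We write $\Pf{\xi_1,\ldots,\xi_n}$ for the Pfister form $\bigotimes_j\langle 1,-\xi_j\rangle$, and $\pi=\langle 1\rangle\perp\pi'$ for a Pfister form $\pi$. The invariant $e_n$ sends $\Pf{\xi_1,\ldots,\xi_n}$ to $(\xi_1)\cup\ldots\cup(\xi_n)$, and induces an isomorphism $I^nk/I^{n+1}k\to H^n(k,\Z/2)$, by \cite{OVV}. By the Hauptsatz of Arason and Pfister, a form of dimension less than $2^n$ in $I^nk$ is hyperbolic.

From now on, quadratic forms are considered over fields containing $\C$, so that signs can be ignored.

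\subsection{Groups and complexes.}

Unless coefficients are specified, the cohomology of spaces and of discrete groups is taken with coefficients in $\F:=\Z/2$. Complex varieties carry their classical topology. We put
$$G:=(\Z/2)^{12},\qquad R:=H^*(G)=\F[x_{ij}\ ;\ 1\leq i\leq 4,\ 1\leq j\leq 3].$$
Let $Y$ be a space equipped with a map to $BG$, and let $M$ be a bounded complex of finite $\F[G]$-modules. The hypercohomology $H^*(Y,M)$ is a graded $R$-module. We use the same letter for an element of $R$ and for its image in $H^*(Y)$. For a homomorphism $H\to G$, we write $H^*(H,M)$ instead of $H^*(BH,M)$.

An element $r\in R^d$ is a morphism $\F\to\F[d]$ in the derived category of $\F[G]$-modules. We define the complex $K(r)$ by the exact triangle
$$\F[d-1]\xrightarrow{\ \varepsilon\ }K(r)\longrightarrow\F\xrightarrow{\ r\ }\F[d],$$
and we put $L(r):=K(r)[1-d]$. Thus $K(r)$ has cohomology $\F$ in degrees $1-d$ and $0$, and $L(r)$ has cohomology $\F$ in degrees $0$ and $d-1$.

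\subsection{Dickson classes.}

For $1\leq i\leq 4$, let $V_i$ be the real representation of $G$ which is the sum of the eight characters $\chi$ in the span of $x_{i1},x_{i2},x_{i3}$. Define $a_i\in R^4$, $b_i\in R^6$ and $c_i\in R^7$ by
$$P_i(X):=\prod_\chi(X+\chi)=X^8+a_iX^4+b_iX^2+c_iX.$$
These are the Dickson invariants (see \cite{Wil}). They generate a polynomial subalgebra $D\subset R$ in twelve variables, and $R$ is a free graded $D$-module. We denote by $\ida$ (resp. $\idc$) the ideal of $R$ generated by the $a_i$'s (resp. by the $c_i$'s).

The total Stiefel--Whitney class of $V_i$ is $1+a_i+b_i+c_i$. Wu's formula therefore gives the total Steenrod squares
\begin{gather*}
\Sq(a_i)=a_i+b_i+c_i+a_i^2,\qquad \Sq(b_i)=b_i+c_i+a_ib_i+a_ic_i+b_i^2,\\
\Sq(c_i)=c_i(1+a_i+b_i+c_i).
\end{gather*}
We shall need the following elements of $D$, indexed by their degrees:
\begin{align*}
t_4&:=\textstyle\sum a_i, & t_{13}&:=\Sq^6t_7=\textstyle\sum b_ic_i,\\
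t_6&:=\Sq^2t_4=\textstyle\sum b_i, & t_{18}&:=\Sq^8t_{10}=\textstyle\sum(a_i^3b_i+b_i^3+a_ic_i^2),\\
t_7&:=\Sq^3t_4=\textstyle\sum c_i, & t_{19}&:=\Sq^9t_{10}=\textstyle\sum(a_i^3c_i+b_i^2c_i),\\
t_{10}&:=\Sq^4t_6=\textstyle\sum a_ib_i, & t_{21}&:=\Sq^{10}t_{11}=\textstyle\sum(a_i^2b_ic_i+c_i^3).\\
t_{11}&:=\Sq^5t_6=\textstyle\sum a_ic_i,
\end{align*}
Expanding $P_i$, one finds $a_i=\sum_{j\leq l}x_{ij}^2x_{il}^2+x_{i1}x_{i2}x_{i3}(x_{i1}+x_{i2}+x_{i3})$. Hence
\begin{equation}\label{eq alpha}
t_4=\Sq^1\alpha,\quad\text{where}\quad \alpha:=\sum_{i=1}^4\Big(x_{i1}x_{i2}x_{i3}+\sum_{j\leq l}x_{ij}^2x_{il}\Big)\in R^3.
\end{equation}

\subsection{Similarity data.}

Put $V:=V_1\oplus V_2$ and $W:=V_3\oplus V_4$. The only non-zero Stiefel--Whitney classes of odd degree of $V$ are
$$u_7:=c_1+c_2,\qquad u_{11}:=a_1c_2+a_2c_1,\qquad u_{13}:=b_1c_2+b_2c_1.$$
We denote those of $W$ by $u'_7,u'_{11},u'_{13}$. All of them lie in $\idc$. We put
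$$\omega:=w_{23}(V\oplus W)=\sum_{\{i,j,l,s\}=\{1,2,3,4\},\ j<l}a_ib_jb_lc_s.$$

Let $\ell$ be a real line bundle, with first Stiefel--Whitney class $\lambda$. As $P_i$ is additive, we have $w(V_i\otimes\ell)=P_i(1+\lambda)=w(V_i)+P_i(\lambda)$. It follows that
$$w_{23}(V\oplus(W\otimes\ell))=\omega+h_3P_3(\lambda)+h_4P_4(\lambda)+u_7P_3(\lambda)P_4(\lambda),$$
where $h_3:=w_{15}(V\oplus V_4)$ and $h_4:=w_{15}(V\oplus V_3)$. These two classes are sums of monomials $a_ia_jc_s$. The part of the above polynomial which is even in $\lambda$ can thus be written as
\begin{equation}\label{eq even part}
\omega+g_1\lambda^2+g_2\lambda^4+g_4\lambda^8+u_7\,p(\lambda^2),
\end{equation}
for a polynomial $p\in R[X]$, and for the following elements of $\ida^2$:
$$g_1:=b_3h_3+b_4h_4,\qquad g_2:=a_3h_3+a_4h_4,\qquad g_4:=h_3+h_4.$$

Finally, put $K:=K(u_7)\otimes K(u_{11})$. Its lowest cohomology group is $H^{-16}(K)=\F$. The morphism $K(u_7)\to\F$ induces a morphism $K\to K(u_{11})$.

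\begin{definition}\label{def datum}
Let $Y$ be a space over $BG$. A \textit{similarity datum} on $Y$ consists of classes
$$y\in H^2(Y,K),\qquad \nu\in H^{12}(Y),\qquad m_j\in H^{2j}(Y)\quad(j=1,2,4,8),$$
satisfying the three conditions below.
\begin{itemize}
\item[(S1)] We have $u_{13}\,y=0$ in $H^{15}(Y,K)$.
\item[(S2)] The image of $y$ in $H^2(Y,K(u_{11}))$ is $\varepsilon(\nu)$.
\item[(S3)] We have $\omega+g_1m_1+g_2m_2+g_4m_4+u_7m_8+u'_{11}\nu=0$ in $H^{23}(Y)$.
\end{itemize}
\end{definition}

Similarity data can be pulled back along maps over $BG$.

\begin{remark}
Tensor products of cones of odd Stiefel--Whitney classes occur, in a motivic setting, in the description of maximal orthogonal Grassmannians by Smirnov and Vishik \cite{SV}. The complex $K$ is modelled on them.
\end{remark}

\section{Existence of similarity data.}

In this section, $S$ is a smooth connected quasi-projective complex variety, equipped with a $G$-torsor. Over $k:=\C(S)$, the characters $x_{ij}$ define square classes $\xi_{ij}\in k^\times/k^{\times2}$. We put $\pi_i:=\Pf{\xi_{i1},\xi_{i2},\xi_{i3}}$.

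The representations $V$ and $W$ define flat Euclidean vector bundles on $S$. We keep the same names for these bundles and for their pullbacks. Their complexifications $\mathcal V$ and $\mathcal W$ are algebraic quadratic bundles, with generic fibres $\pi_1\perp\pi_2$ and $\pi_3\perp\pi_4$.

\begin{proposition}\label{prop existence}
Assume that $t_7=0$ in $H^7(S)$. If $\pi_1\perp\pi_2$ and $\pi_3\perp\pi_4$ are similar over $k$, then there is a similarity datum on $S$.
\end{proposition}

We first turn the similarity into an object which is defined everywhere.

\begin{lemma}\label{lem double cover}
Assume that $\pi_1\perp\pi_2$ and $\pi_3\perp\pi_4$ are similar. Then, there exist
\begin{itemize}
\item a proper birational morphism $f:\widetilde S\to S$, with $\widetilde S$ smooth;
\item a double cover $S'\to\widetilde S$, with involution $\sigma$, branched along a smooth divisor $Z\subset\widetilde S$ (the cover may be split, and $Z$ may be empty);
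\item a complex structure on the real bundle $V\oplus W$ over $S'$, which is invariant under the lift $(1,-1)$ of $\sigma$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose a linear isomorphism $g:\mathcal V_k\to\mathcal W_k$ which multiplies the quadratic form by a scalar $-\gamma\in k^\times$. Let $k':=k[\tau]/(\tau^2-\gamma)$, with involution $\sigma(\tau)=-\tau$. The set of pairs $(\tau x,gx)$ is a Lagrangian of $(\mathcal V\perp\mathcal W)_{k'}$. It is stable under the $\sigma$-semilinear map $(1,-1)$.

Let $S_1$ be the normalization of $S$ in $k'$. Our Lagrangian defines a morphism from $\Spec(k')$ to the Grassmannian bundle of rank $16$ subbundles of $(\mathcal V\oplus\mathcal W)_{S_1}$. The closure of its image is proper over $S$, and carries an action of $\sigma$. Take an equivariant resolution of singularities of this closure (see \cite{Kol}, Chapter 3), and blow up the fixed locus of $\sigma$, which is smooth. On the resulting variety $S'$, the fixed locus is a smooth divisor. Hence $\widetilde S:=S'/\sigma$ is smooth, and the first two items hold.

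By construction, $(\mathcal V\perp\mathcal W)_{S'}$ has a Lagrangian subbundle $\mathcal P$, stable under the lift $(1,-1)$ of $\sigma$. The quadratic form is positive definite on $V\oplus W$, so that $\mathcal P$ contains no non-zero real vector. The map $V\oplus W\to(\mathcal V\oplus\mathcal W)/\mathcal P$ is therefore an equivariant isomorphism of real bundles. It provides the complex structure.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop existence}]
We use the objects of Lemma \ref{lem double cover}. The Gysin maps $f_*:H^i(\widetilde S,M)\to H^i(S,M)$ are $R$-linear and natural in the complex $M$, and $f_*(1)=1$. They thus send a similarity datum to a similarity datum. It is enough to find one on $\widetilde S$.

Let $U:=\widetilde S\setminus Z$. Let $\ell$ be the real line bundle on $U$ attached to the double cover, and let $\lambda:=w_1(\ell)$. The anti-invariant part of the direct image of $\mathcal O_{S'}$ is a line bundle on $\widetilde S$, extending $\ell\otimes\C$. Its first Chern class modulo $2$ is a class $v\in H^2(\widetilde S)$, which restricts to $\lambda^2$ on $U$.

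The complex structure of the Lemma descends to a complex structure on the bundle $V\oplus(W\otimes\ell)$ over $U$. Along $Z$, it commutes with $(1,-1)$; it is therefore the sum of complex structures on $V|_Z$ and on $W|_Z$. Extend these two structures to an open tubular neighbourhood $T$ of $Z$, using its retraction onto $Z$. The preimage of $T$ in $S'$ retracts equivariantly by deformation onto the fixed locus. Consequently, over $T\cap U$, the complex structure of $V\oplus(W\otimes\ell)$ is homotopic to the one induced by those of $V|_T$ and $W|_T$.

\smallskip

\textit{Step 1: condition \textup{(S3)}.} Consider the pair
$$B:=BO(16)\times BO(16)\times B\Z/2\ \supset\ B':=BU(8)\times BU(8)\times B\Z/2.$$
Write $H^*(B)=\F[w_i,w'_j,\lambda]$. The restriction $H^*(B)\to H^*(B')$ is onto. Hence $H^*(B,B')$ is identified with its kernel, which is the ideal generated by the $w_i$'s and the $w'_j$'s of odd degree. The bundles $V$, $W$, $\ell$ and the complex structures over $T$ define a map of pairs $(U,T\cap U)\to(B,B')$. By excision, we get a map
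$$\theta:H^*(B,B')\longrightarrow H^*(U,T\cap U)\simeq H^*(\widetilde S,T)\longrightarrow H^*(\widetilde S).$$
It is linear over $\F[w_i,w'_j,\lambda^2]$, which acts on the target through $w_i(V)$, $w_j(W)$ and $v$. Since the complex structures are defined on the whole of $T$, we have $\theta(w_i)=w_i(V)$ and $\theta(w'_i)=w_i(W)$ for $i$ odd.

The universal expression for $w_{23}(V\oplus(W\otimes\ell))$ is
$$\Omega:=\sum_{i+j+e=23}\binom{16-j}{e}w_iw'_j\lambda^e\ \in H^{23}(B,B').$$
It is pulled back from $H^{23}(BO(32),BU(16))$. The complex structure of $V\oplus(W\otimes\ell)$ extends, up to homotopy, from $T\cap U$ to $U$. Therefore $\theta(\Omega)=0$.

Let us compute $\theta(\Omega)$. If $e$ is even, then $i$ or $j$ is odd, and $\theta(w_iw'_j\lambda^e)=w_i(V)w_j(W)v^{e/2}$. By \eqref{eq even part}, these terms contribute
$$\omega+g_1v+g_2v^2+g_4v^4+u_7\,p(v).$$
If $e$ and the binomial coefficient are odd, then $i$ and $j$ are both odd, and
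$$\theta(w_iw'_j\lambda^e)=w_i(V)\,\theta(w'_j\lambda^e)=w_j(W)\,\theta(w_i\lambda^e).$$
This vanishes unless $i,j\in\{7,11,13\}$. It is a multiple of $u_7$ if $i=7$ or $j=7$, because $u_7+u'_7=t_7=0$. As $i+j\leq 22$, only the term $(i,j,e)=(11,11,1)$ is left, and its coefficient is $5$. We obtain (S3), with $m_j:=v^j$ for $j=1,2,4$, with a suitable $m_8$, and with
$$\nu:=\theta(\lambda w_{11}).$$

\smallskip

\textit{Step 2: conditions \textup{(S1)} and \textup{(S2)}.} Let $i:Z\to\widetilde S$ be the inclusion. We work with sheaves of singular cochains. Represent the image of $w_{11}$ in $H^{11}(\widetilde S,T)$ by a cocycle $u$, vanishing on $T$. On $\widetilde S$, we may identify $K(u_{11})$ with the complex of pairs of cochains $(x,x')$, where $\deg x'=\deg x+10$, with
$$d(x,x')=(dx,\ dx'+x\cup u),\qquad \varepsilon(x')=(0,x').$$
Over $T$, the pair $(1,0)$ is a cocycle. Let $s_{11}\in H^0(Z,K(u_{11}))$ be its class.

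Choose a smaller closed tubular neighbourhood $T_1\subset T$, and a $1$-cochain $\kappa$ on $\widetilde S$ whose restriction to $\widetilde S\setminus T_1$ is a cocycle representing $\lambda$. The class $\lambda$ is non-zero on every meridian of $Z$. Hence $d\kappa$, which is supported in $T_1$, represents the Thom class of $Z$, and $i_*(s_{11})$ is represented by $(d\kappa,0)$. Now $d(\kappa,0)=(d\kappa,\kappa\cup u)$, and the cocycle $\kappa\cup u$ represents $\theta(\lambda w_{11})$. This shows that
$$i_*(s_{11})=\varepsilon(\nu).$$

Since $V|_Z$ is a complex bundle, $u_7$ and $u_{13}$ vanish on $Z$. We can thus lift $1\in H^0(Z)$ to a class $s_7\in H^0(Z,K(u_7))$. Put
$$y:=i_*(s_7\otimes s_{11})\in H^2(\widetilde S,K).$$
Its image in $H^2(\widetilde S,K(u_{11}))$ is $i_*(s_{11})$, whence (S2). Condition (S1) follows from the projection formula.
\end{proof}

\section{A locally finite group killing $\alpha$.}

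Let $\mu\subset\C^\times$ be the group of roots of unity of $2$-power order, and let $\bar\alpha\in H^3(G,\mu)$ be the image of the class \eqref{eq alpha}. We construct an extension of $G$ which kills $\bar\alpha$, and whose kernel has the cohomology of $K(\mu,2)$. To do so, we follow Eilenberg and MacLane \cite{EM} in viewing a class of degree $3$ as an obstruction attached to a non-abelian group. We choose this group to be acyclic, in the spirit of Kan and Thurston \cite{KT}.

\begin{lemma}\label{lem acyclic}
There exists a countable, locally finite $2$-group $\Lambda$, containing $\mu$ in its centre, such that $H^i(\Lambda)=0$ for all $i>0$.
\end{lemma}

\begin{proof}
Define finite $2$-groups $\Lambda_j\subset\GL_{2^j}(\C)$ as follows. The group $\Lambda_0$ is trivial. The group $\Lambda_{j+1}$ is generated by the block diagonal subgroup $\Lambda_j\times\Lambda_j$, by the matrix exchanging the two blocks, and by the scalars of order $2^{j+1}$. Embed $\Lambda_j$ diagonally in $\Lambda_{j+1}$, and let $\Lambda$ be the union.

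A class on $\Lambda_{j+1}$ restricts to a symmetric tensor in $H^*(\Lambda_j)\otimes H^*(\Lambda_j)$; that is, to a sum of elements $x\otimes x$ and $x\otimes x'+x'\otimes x$. Its restriction to $\Lambda_j$ is therefore a square. Hence $H^i(\Lambda_{j+e})\to H^i(\Lambda_j)$ vanishes for $0<i<2^e$. The Lemma follows, because homology commutes with increasing unions.
\end{proof}

\begin{proposition}\label{prop group}
There exists an extension $1\to N\to H\to G\to 1$, where $H$ is a countable, locally finite $2$-group, with the following properties.
\begin{enumerate}
\item The class $\bar\alpha$ vanishes in $H^3(H,\mu)$.
\item The ring $H^*(N)$ is the polynomial ring $\F[\iota,\Sq^2\iota,\Sq^4\Sq^2\iota,\ldots]$, for a class $\iota\in H^3(N)$ which transgresses to $t_4$.
\end{enumerate}
\end{proposition}

Here, \textit{transgresses} means that the coboundary of $\iota$ and the pullback of $t_4$ agree in $H^4(BH,BN)$.

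\begin{proof}
Let $G$ act on the product $\Lambda^G$ by permuting the factors. Embed $\mu$ diagonally, and put
$$Q:=\mu^G/\mu\ \subset\ N:=\Lambda^G/\mu.$$
The subgroup $Q$ is central in $N$. Since $\mu^G$ is coinduced, the connecting map $H^2(G,Q)\to H^3(G,\mu)$ is bijective. Let $1\to Q\to E\to G\to 1$ be the extension corresponding to $\bar\alpha$. Let $E$ act on $N$ through $G$, and define $H$ as the quotient of $N\rtimes E$ which identifies the two copies of $Q$. It is an extension of $G$ by $N$, hence a countable, locally finite $2$-group.

Choose a normalized section $s:G\to E$, and lift its factor set to a normalized cochain $\beta:G^2\to\mu^G$. Then $d\beta$ takes values in $\mu$, and represents $\bar\alpha$. For $h\in H$ with image $g\in G$, choose a lift $q(h)\in\Lambda^G$ of $h\,s(g)^{-1}\in N$, with $q(1)=1$. We then have
$$q(h)\cdot{}^{g}q(h')\cdot\beta(g,g')=z(h,h')\cdot q(hh'),$$
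for a unique $z(h,h')\in\mu$. Expanding $q(h)\cdot{}^gq(h')\cdot{}^{gg'}q(h'')$ in the two possible ways, we find that $dz$ is the inflation of $d\beta$. This proves (1). The restriction of $z$ to $N$ represents the class $\eta\in H^2(N,\mu)$ of the central extension $\Lambda^G\to N$. Thus $\eta$ transgresses to $\bar\alpha$.

Write $\mu=\Z[1/2]/\Z$, and consider the maps
$$BN\xrightarrow{\ \eta\ }K(\mu,2)\longrightarrow K(\Z,3),$$
the second one being the Bockstein. Their homotopy fibres are $B\Lambda^G$ and $K(\Z[1/2],2)$, which are both acyclic modulo $2$. So $H^*(N)\simeq H^*(K(\Z,3))$. By \cite{Ser}, this is the polynomial ring of the statement, $\iota$ being the reduction modulo $2$ of the Bockstein of $\eta$. The class $\iota$ transgresses to the reduction of the Bockstein of $\bar\alpha$, which is $\Sq^1\alpha=t_4$.
\end{proof}

\section{Non-existence of similarity data.}

We keep the groups $N$ and $H$ of Proposition \ref{prop group}. Our goal here is the following statement.

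\begin{proposition}\label{prop no datum}
There is no similarity datum on $BH$.
\end{proposition}

We start with some commutative algebra. Consider the ideals
\begin{gather*}
J':=(t_4,t_6,t_7,t_{10},t_{11}),\qquad J:=J'+(t_{13}),\\
\idb:=J+(t_{18},t_{19},t_{21},u_7)+\ida^2+\idc^2
\end{gather*}
of $R$. We use the same letters for the ideals of $D$ which have the same generators.

\begin{lemma}\label{lem algebra}
The following assertions hold.
\begin{enumerate}
\item The five generators of $J'$ form a regular sequence in $R$. The annihilator of $t_{13}$ in $R/J'$ vanishes in degrees less than $4$. The element $u_7$ is not a zero divisor in $R/J$.
\item Let $\nu_1\in R^8$ and $\nu_2\in R^{12}$. If $u_{11}\nu_1+u_7\nu_2\in J+(t_{18})$, then $\nu_2\in J+\idc$.
\item The element $\omega$ does not belong to $\idb$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $a:=a_1$, $A_1:=a_1+a_2$ and $A_2:=a_1+a_3$. Define $b,B_1,B_2$ and $c,C_1,C_2$ in the same way. The quotient $D/(t_4,t_6,t_7)$ is the polynomial ring in these nine elements. In this ring, we have
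$$t_{10}=A_1B_2+A_2B_1,\qquad t_{11}=A_1C_2+A_2C_1,\qquad t_{13}=B_1C_2+B_2C_1,$$
and
\begin{equation}\label{eq u}
u_7=C_1,\qquad u_{11}=aC_1+cA_1,\qquad u_{13}=bC_1+cB_1.
\end{equation}

(1) As $R$ is free over $D$, it suffices to argue in $D$. The polynomials $t_{10}$ and $t_{11}$ are irreducible and distinct, which gives the first claim. The prime ideal $(A_1,A_2)$ contains them, and does not contain $t_{13}$. It therefore contains the annihilator of $t_{13}$ in $D/J'$, which gives the second claim. Finally, $t_{10},t_{11},t_{13}$ are the maximal minors of a generic $2\times3$ matrix, so that $D/J$ is a domain.

(2) Write $u_{11}\nu_1+u_7\nu_2=t_{18}\rho$ in $R/J$, and expand $\nu_1,\nu_2,\rho$ in a homogeneous basis of $R$ over $D$. We are reduced to a homogeneous relation of the same shape in $D/J$, of some degree $e\leq 19$. If $e$ is even, then $\nu_2$ has odd degree, hence lies in $\idc$. Assume that $e$ is odd. Then $\rho=0$, since $D^1=0$. The ring $D/(J,C_1,C_2)$ is a domain, in which the relation reads $cA_1\nu_1=0$. Thus $\nu_1\in(C_1,C_2)$. But $\nu_1$ has even degree at most $8$, whereas the non-zero elements of even degree of $(C_1,C_2)$ have degree at least $14$. Hence $\nu_1=0$, and then $\nu_2=0$, in $D/J$.

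(3) Again, it suffices to argue in $D$. Let $\zeta_1,\ldots,\zeta_4$ be the four elements of the field $\F_4$. Consider the ring homomorphism
$$D\longrightarrow\F_4[X,Y,Z]/(X^2,Y^3,Z^2),\qquad a_i\mapsto\zeta_iX,\quad b_i\mapsto\zeta_iY,\quad c_i\mapsto Z.$$
Since $\sum\zeta_i=\sum\zeta_i^2=0$, it kills all the generators of $\idb$. It sends $\omega$ to
$$3\sum_{i<j<l}\zeta_i\zeta_j\zeta_l\cdot XY^2Z=XY^2Z\neq0.\qedhere$$
\end{proof}

We now describe $H^*(H)$ in low degrees, by the method of Borel's transgression theorem \cite{Bor}. Let $\mathcal A$ be the complex of singular cochains of the $G$-cover $BN$ of $BH$. It is a complex of $\F[G]$-modules, with an equivariant product, and
$$H^*(G,\mathcal A\otimes M)=H^*(H,M)$$
for every bounded complex $M$ of finite $\F[G]$-modules.

The iterated squares of the generators of $H^*(N)$ form a simple system of generators: their square-free products are a basis of $H^*(N)$. Their degrees are
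$$3,\ 5,\ 6,\ 9,\ 10,\ 12,\ 17,\ 18,\ 20,\ 24,\ \ldots$$
Transgression commutes with Steenrod squares. Hence the first nine of them transgress to $t_4,t_6,\ldots,t_{21}$, in this order.

The generator of degree $d-1$ thus extends to a cochain on $BH$, whose coboundary is the pullback of a cocycle representing $t_d$. This cochain defines a morphism $L(t_d)\to\mathcal A$, which extends the unit $\F\to\mathcal A$, and which sends the non-zero class of degree $d-1$ to the given generator. Put
$$L_d:=\bigotimes_{e\leq d}L(t_e),$$
where $e$ runs through the indices of the classes $t_e$. By multiplication, we get compatible morphisms $L_d\to\mathcal A$. On the cohomology of the underlying complexes they are injective, with image spanned by the square-free products of the generators of degree less than $d$.

\begin{lemma}\label{lem cohomology}
The following assertions hold.
\begin{enumerate}
\item For $i\leq 15$, we have $(R/J)^i=H^i(G,L_{18})=H^i(H)$.
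\item The kernel of $R^{19}\to H^{19}(G,L_{18})$ is contained in $J+(t_{18})$.
\item The kernel of $R^{23}\to H^{23}(H)$ is contained in $J+(t_{18},t_{19},t_{21})$.
\item Let $x\in H^{16}(H)$. If $u_7x$ comes from $R$, then so does $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
The cone of $L_{21}\to\mathcal A$ has no cohomology in degrees less than $24$. Hence $H^i(G,L_{21})=H^i(H)$ for $i\leq23$. For every complex $M$, we have an exact sequence
$$H^{i-d}(G,M)\xrightarrow{t_d}H^i(G,M)\to H^i(G,M\otimes L(t_d))\to H^{i+1-d}(G,M)\xrightarrow{t_d}H^{i+1}(G,M).$$
Together with Lemma \ref{lem algebra}(1), it gives $H^*(G,L_{11})=R/J'$. It then gives exact sequences, compatible with the action of $R$,
\begin{equation}\label{eq L13}
0\longrightarrow(R/J)^i\longrightarrow H^i(G,L_{13})\longrightarrow\mathfrak n^{i-12}\longrightarrow0,
\end{equation}
where $\mathfrak n^j$ is the part of degree $j$ of the annihilator of $t_{13}$ in $R/J'$. In particular, $H^i(G,L_{13})=(R/J)^i$ for $i\leq15$.

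Now tensor successively with $L(t_d)$, for $d=18,19,21$. Each step leaves the cohomology in degrees $i\leq16$ unchanged. In degrees $i\leq23$, its kernel consists of the products of $t_d$ with classes of degree at most $5$, and such classes come from $R$. This proves (1) and (2). It also shows that the kernel of $H^{23}(G,L_{13})\to H^{23}(H)$ lies in the submodule $(t_{18},t_{19},t_{21})\cdot R/J$, whence (3).

To prove (4), view $x$ as an element of $H^{16}(G,L_{13})$. By what we have just seen, $u_7x$ belongs to the subgroup $(R/J)^{23}$ of $H^{23}(G,L_{13})$. The image of $x$ in $\mathfrak n^4\subset(R/J')^4=(R/J)^4$ is therefore killed by $u_7$. It vanishes by Lemma \ref{lem algebra}(1), and we conclude using \eqref{eq L13}.
\end{proof}

The next lemma is the only place where condition (S1) is used.

\begin{lemma}\label{lem key}
Let $y\in H^2(H,K)$ and $\nu\in H^{12}(H)$ satisfy \textup{(S1)} and \textup{(S2)}. Then $\nu$ belongs to the image of $\idc$.
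\end{lemma}

\begin{proof}
The restriction of $y$ to $N$ has a component in $H^{18}(N)\otimes H^{-16}(K)$. We first show that this component vanishes.

Let $G_0\subset G$ be the subgroup defined by $x_{3j}=x_{1j}$ and $x_{4j}=x_{2j}$, for all $j$. Let $H_0\subset H$ be its preimage, and put $R_0:=H^*(G_0)$. The class $t_4$ vanishes on $G_0$, so that $\iota$ extends to $H_0$. As $\iota$ generates the ring $H^*(N)$ over the Steenrod algebra, the restriction $H^*(H_0)\to H^*(N)$ is onto. By the Leray--Hirsch theorem, we get an isomorphism of $R_0$-modules
$$H^*(H_0,K)\simeq H^*(N)\otimes H^*(G_0,K),$$
compatible with restriction to $N$. The ring $R_0$ is free over $\F[a,b,c,A_1,B_1,C_1]$. By \eqref{eq u}, the sequence $(u_7,u_{11})$ is regular in $R_0$, and $u_{13}\notin(u_7,u_{11})$. Therefore $H^*(G_0,K)$ is a copy of $R_0/(u_7,u_{11})$, generated in degree $-16$, and its generator is not killed by $u_{13}$. By (S1), the component of $y$ in $H^{18}(N)\otimes H^{-16}(G_0,K)$ vanishes. This proves our claim.

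Let $\mathcal C$ be the cone of $L_{18}\to\mathcal A$. It has no cohomology in degrees less than $18$. Hence $\mathcal C\otimes K$ has none in degrees less than $2$, and $H^2(G,\mathcal C\otimes K)$ embeds in $H^{18}(\mathcal C)\otimes H^{-16}(K)$. The image of $y$ in this group is the image of the component considered above. It is thus zero, and $y$ lifts to a class $y'\in H^2(G,L_{18}\otimes K)$.

Let $K^+$ be the fibre of $K\to\F$. It fits into an exact triangle
$$\F[16]\longrightarrow K^+\longrightarrow\F[6]\oplus\F[10]\xrightarrow{(u_{11},\,u_7)}\F[17].$$
The composite $K^+\to K\to K(u_{11})$ is the projection to $\F[10]$, followed by $\varepsilon$. By (S2), the image of $y'$ in $H^2(G,L_{18})=H^2(H)$ vanishes. So $y'$ lifts to $H^2(G,L_{18}\otimes K^+)$. Such a lift has components $\nu_1\in H^8(G,L_{18})$ and $\nu_2\in H^{12}(G,L_{18})$, which satisfy
$$u_{11}\nu_1+u_7\nu_2=0\ \text{ in }H^{19}(G,L_{18}),\qquad \varepsilon(\nu_2)=\varepsilon(\nu)\ \text{ in }H^2(H,K(u_{11})).$$
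By Lemma \ref{lem cohomology}(1) and (2), and Lemma \ref{lem algebra}(2), the first equality implies that $\nu_2$ comes from $\idc$. The second one says that $\nu-\nu_2\in u_{11}H^1(H)$. Since $u_{11}\in\idc$ and $H^1(H)=R^1$, we are done.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop no datum}]
Suppose that a similarity datum is given on $BH$. By Lemma \ref{lem cohomology}(1), the classes $m_1,m_2,m_4$ come from $R$. By Lemma \ref{lem key}, the class $\nu$ comes from $\idc$. Condition (S3) now shows that $u_7m_8$ comes from $R$; hence so does $m_8$, by Lemma \ref{lem cohomology}(4). Recall that $g_1,g_2,g_4\in\ida^2$, and that $u'_{11}\in\idc$. Using Lemma \ref{lem cohomology}(3), we deduce from (S3) that $\omega\in\idb$. This contradicts Lemma \ref{lem algebra}(3).
\end{proof}

\section{Non-similar forms in $I^3$}

It remains to pass from $H$ to one of its finite subgroups, and from that subgroup to a variety.

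\begin{theorem}\label{thm deg 3}
There exist a finitely generated field extension $k/\C$ and $3$-fold Pfister forms $\pi_1,\ldots,\pi_4$ over $k$, such that $\pi_1\perp\pi_2$ and $\pi_3\perp\pi_4$ are congruent modulo $I^4k$, and are not similar.
\end{theorem}

\begin{proof}
Write $H$ as an increasing union of finite subgroups $H_j$, for $j\geq1$. Let $M$ be a bounded complex of finite $\F[G]$-modules. Cohomology with coefficients in $M$ is dual to homology with coefficients in the dual complex, so that
$$H^i(H,M)=\varprojlim_jH^i(H_j,M).$$
The set of similarity data on $BH$ is therefore the inverse limit of the sets of similarity data on the $BH_j$'s. These sets are finite, and their limit is empty by Proposition \ref{prop no datum}. Hence one of them is empty. Fix such a subgroup $\Gamma:=H_j$.

Let $U$ be the open subset of the sum of $20$ copies of the regular representation of $\Gamma$ on which the action is free. Its complement has codimension at least $20$, so that $U$ is $38$-connected. The variety $S:=U/\Gamma$ is smooth, connected and quasi-projective, and it carries a $G$-torsor. The map $S\to B\Gamma$ induces isomorphisms on $H^i(-)$ for $i\leq 38$. It thus induces isomorphisms on $H^i(-,K)$ and $H^i(-,K(u_{11}))$ for $i\leq15$. Consequently, there is no similarity datum on $S$.

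Put $k:=\C(S)$, and define the forms $\pi_i$ as in Section 2. The class $t_7$ vanishes on $H$, hence on $S$. By Proposition \ref{prop existence}, the forms $\pi_1\perp\pi_2$ and $\pi_3\perp\pi_4$ are not similar.

As $-1$ is a square in $k$, the squares of the classes $(\xi_{ij})$ vanish. The image of $\alpha$ in $H^3(k,\Z/2)$ is therefore $\sum e_3(\pi_i)$. It dies in $H^3(k,\mu)$, by Proposition \ref{prop group}(1). The kernel of $H^3(k,\Z/2)\to H^3(k,\mu)$ is $H^2(k,\mu)/2$. This group is zero, since $H^2(k,\mu)\simeq K_2(k)\otimes\mu$ by the Merkurjev--Suslin theorem \cite{MS}. Hence $\sum e_3(\pi_i)=0$, which is the required congruence.
\end{proof}

\begin{remark}
The field $k$ is the field of invariants of a linear representation of a finite $2$-group. The argument gives no bound for the order of this group.
\end{remark}

\begin{remark}
Let $O_i$ be the octonion algebra with norm form $\pi_i$. The Albert form of the algebra with involution $O_1\otimes O_2$ is $\pi'_1\perp-\pi'_2$, and its similarity class is an invariant of isotopy (see \cite{All} or \cite{Rig}). Thus $O_1\otimes O_2$ and $O_3\otimes O_4$ have the same invariant in $H^3(k,\Z/2)$, and are not isotopic.
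\end{remark}

\section{Non-similar forms in $I^n$ ($n\geq3$)}

We now treat all $n$, and control the dimensions of the anisotropic parts. Call two quadratic forms \textit{Witt-similar} if their anisotropic parts are similar.

\begin{lemma}\label{lem springer}
Let $\varphi$ and $\psi$ be quadratic forms over a field $l\supset\C$. Let $X$ be a smooth, geometrically integral $l$-variety, with $X(l)\neq\emptyset$.
\begin{enumerate}
\item If $\varphi$ is anisotropic, then so are $\varphi_{l(X)}$ and $\Pf{t}\otimes\varphi_{l(t)}$.
\item If $\varphi$ and $\psi$ are not Witt-similar, then neither are $\varphi_{l(X)}$ and $\psi_{l(X)}$, nor $\Pf{t}\otimes\varphi_{l(t)}$ and $\Pf{t}\otimes\psi_{l(t)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Local parameters at a rational point embed $l(X)$ in an iterated Laurent series field over $l$. It is thus enough to check that the two properties are preserved by extension of scalars to $l((t))$, followed or not by multiplication by $\Pf{t}$. For (1), this is Springer's theorem. The same theorem identifies the Witt group of $l((t))$ with the sum of two copies of that of $l$, through $(q,q')\mapsto q\perp tq'$. Every square class of $l((t))$ contains $\gamma$ or $\gamma t$, for some $\gamma\in l^\times$. An equality of Witt classes $\varphi=\gamma\psi$ over $l((t))$ holds over $l$, and an equality $\varphi=\gamma t\psi$ forces $\varphi=\psi=0$. Finally, $t\Pf{t}\simeq\Pf{t}$, and $\Pf{t}\varphi=\gamma\Pf{t}\psi$ implies $\varphi=\gamma\psi$. This proves (2).
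\end{proof}

In order to obtain both properties over the same field, we use a theorem of Demarche and Florence \cite{DF}, in the following special case. Let $k$ be a field of characteristic zero, let $r\geq3$, and let $\delta\in H^r(k,\Z/2)$. Then there is a sequence of closed embeddings $X_0\to X_1\to\cdots$ of smooth, geometrically integral $k$-varieties, such that the extensions $l/k$ which kill $\delta$ are exactly those over which some $X_e$ has a rational point.

\begin{theorem}\label{thm general}
Let $n\geq3$ and $1\leq m\leq n-2$. There exist a finitely generated field extension $k/\C$ and $n$-fold Pfister forms $\pi_1,\ldots,\pi_4$ over $k$, such that
$$\varphi:=(\pi_1\perp-\pi_2)_{\mathrm{an}}\quad\text{and}\quad\psi:=(\pi_3\perp-\pi_4)_{\mathrm{an}}$$
have dimension $2^{n+1}-2^m$, are congruent modulo $I^{n+1}k$, and are not similar.
\end{theorem}

Let us first spell out what this gives in dimension $14$.

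\begin{corollary}\label{cor 14}
There exist a field $k\supset\C$ and non-similar anisotropic $14$-dimensional forms $\varphi,\psi\in I^3k$, with $e_3(\varphi)=e_3(\psi)$. Any two such forms have the following properties.
\begin{enumerate}
\item They have the same Witt index over every extension of $k$.
\item The class $e_4(\varphi\perp-\psi)$ vanishes over every extension of $k$ which kills $e_3(\varphi)$. It does not belong to $e_3(\varphi)\cup H^1(k,\Z/2)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Existence is the case $n=3$, $m=1$ of the Theorem. By the Hauptsatz, each of the two forms becomes hyperbolic exactly over the extensions which kill $\delta:=e_3(\varphi)$.

(1) Let $l/k$ be an extension, and let $d$ be the dimension of $(\varphi_l)_{\mathrm{an}}$. By Pfister's results \cite{Pf}, we have $d\in\{0,8,12,14\}$. Moreover, $(\varphi_l)_{\mathrm{an}}$ is similar to a Pfister form if $d=8$, and is divisible by a binary form if $d=12$. Conversely, if $\delta_l$ is a non-zero symbol, then $\varphi_l$ becomes hyperbolic over the function field of the associated Pfister form, so that $8$ divides $d$. If $\delta_l$ is killed by a quadratic field extension $l(\sqrt{\gamma})$, then $(\varphi_l)_{\mathrm{an}}$ is a multiple of $\Pf{\gamma}$ with trivial discriminant, so that $4$ divides $d$. Hence $d$ depends only on $\delta_l$, and the same description applies to $\psi$.

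(2) The first claim is now clear. If $e_4(\varphi\perp-\psi)=\delta\cup(\gamma)$, then $\varphi\perp-\gamma\psi$ lies in $I^5k$. This form has dimension $28$, hence is hyperbolic, a contradiction.
\end{proof}

\begin{remark}
By Vishik's criterion \cite{Vis}, assertion (1) means that the two quadrics have isomorphic Chow motives. The first examples of non-similar forms with this property are due to Izhboldin (\cite{Izh1}, \cite{Izh2}). As for (2), recall from \cite{OVV} that the classes killed by all splitting fields of a symbol are exactly its multiples. The Corollary shows that this fails for a sum of two symbols of degree $3$, already in degree $4$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm general}]
Put $r:=n-m+1\geq3$. Let $k_0:=\C(T_{ij})$, where $1\leq i\leq4$ and $1\leq j\leq r$. Consider
$$\rho_i:=\Pf{T_{i1},\ldots,T_{ir}},\qquad \varphi_0:=\rho'_1\perp\rho'_2,\qquad \psi_0:=\rho'_3\perp\rho'_4.$$
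The forms $\varphi_0$ and $\psi_0$ have dimension $2^{r+1}-2$. Let $(X_e)$ be a sequence of $k_0$-varieties attached, by the theorem of Demarche and Florence, to the class $\delta:=\sum e_r(\rho_i)$. We exhibit two extensions of $k_0$ which kill $\delta$. In both of them, the $Y_{ij}$'s are new indeterminates; they ensure that the images of the $T_{ij}$'s are algebraically independent.

\begin{itemize}
\item Let $F$ and $\Pf{\xi_{i1},\xi_{i2},\xi_{i3}}$ be the field and the Pfister forms given by Theorem \ref{thm deg 3}. Put $l_1:=F(z_4,\ldots,z_r)(Y_{ij})$. Send $T_{ij}$ to $\xi_{ij}Y_{ij}^2$ for $j\leq3$, and to $z_jY_{ij}^2$ for $j>3$. Then $\delta$ vanishes over $l_1$. By Lemma \ref{lem springer}(2), the forms $\varphi_0$ and $\psi_0$ are not Witt-similar over $l_1$.
\item Put $l_2:=\C(z_{1j},z_{2j})(Y_{ij})$. Send $T_{ij}$ to $z_{1j}Y_{ij}^2$ for $i=1,3$, and to $z_{2j}Y_{ij}^2$ for $i=2,4$. Then $\delta$ vanishes over $l_2$. Over this field, $\varphi_0$ and $\psi_0$ are isometric to a diagonal form whose entries are distinct square-free monomials. They are anisotropic, by Springer's theorem.
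\end{itemize}

For $e$ large enough, $X_e$ has both an $l_1$-point and an $l_2$-point. The field $k_1:=k_0(X_e)$ embeds in $l_1(X_e)$ and in $l_2(X_e)$. By Lemma \ref{lem springer}, the forms $\varphi_0$ and $\psi_0$ are anisotropic and non-similar over $k_1$. As $X_e(k_1)\neq\emptyset$, the class $\delta$ vanishes over $k_1$, so that these forms are congruent modulo $I^{r+1}k_1$.

Finally, put $k:=k_1(s_1,\ldots,s_{m-1})$ and $\pi_i:=\Pf{s_1,\ldots,s_{m-1}}\otimes\rho_i$. By Lemma \ref{lem springer} again, the forms
$$\varphi=\Pf{s_1,\ldots,s_{m-1}}\otimes\varphi_0\quad\text{and}\quad\psi=\Pf{s_1,\ldots,s_{m-1}}\otimes\psi_0$$
are anisotropic and non-similar over $k$. They are congruent modulo $I^{n+1}k$, and their dimension is $2^{m-1}(2^{r+1}-2)=2^{n+1}-2^m$.
\end{proof}

\end{document}
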